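\documentclass[draftclsnofoot,onecolumn,12pt]{IEEEtran}

\usepackage{amsmath,amssymb,tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ecal}{\mathcal{E}}

\title{A Short Proof of the Capacity Theorem for\\ Planar Networks with an Adversarial Node}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Communication over a network is considered when an adversary controls one internal node of unknown location. A theorem of Kosut, Tong, and Tse states that a cut-set bound gives the capacity if the network is planar and each internal node has at most two outputs and at least as many inputs as outputs. A short, self-contained proof of this theorem is given. Symbols are forwarded by a fixed linear rule over the integers. The new ingredient is a low-rate report: when a node detects an inconsistency, every node downstream discloses its inputs for one small part of the block. Planarity enters only through the absence of a $K_{3,3}$ minor. The proof also covers networks for which the edge labeling of the original argument does not exist.
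\end{abstract}

\section{Introduction}

Coding at the internal nodes of a network can raise throughput \cite{ACLY}, but it also lets one misbehaving node contaminate much of what the destination receives. If the adversary controls a bounded number of unit-capacity edges, the capacity is known and linear codes achieve it \cite{YC}. If it controls a node, the damage depends on where that node sits, and linear codes can fall short. Kosut, Tong, and Tse \cite{KTT} introduced Polytope Codes for the node problem. Their main theorem says that a cut-set bound is tight for a class of planar networks.

The proof in \cite{KTT} first rewrites the network in terms of two-input nodes, and then labels its edges by a procedure guided by a plane drawing. The resulting code changes its forwarding pattern when comparisons fail, and its generator matrix must meet sign conditions on products of determinants. We give a proof that needs none of these steps.

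\subsection{Related Work}

Several ideas are taken from \cite{KTT}. These are the cut-set bound, the use of integer symbols whose second moments can be checked inside the network, and the use of extra symbols that never reach the destination. The choice of nodes through which to route the extra symbols is also theirs: our Lemma~\ref{lem:paths} is a version of the first half of their labeling lemma, with a different proof. We know of no other approach to their theorem. All comparisons and statement numbers below refer to the arXiv version of \cite{KTT}; we have not consulted the journal version.

Fan, Kosut, and Wagner \cite{FKW} simplified Polytope Codes by replacing joint types with Gram matrices, and applied them to packet-error coding and distributed storage. We use their formulation. Fixing the Gram matrix by the pigeonhole principle is the device of Behrend \cite{Behrend}.

Revealing all traffic in a failed part of a long transmission is familiar from dispute control in interactive protocols \cite{BH,LV}. We use a one-way version, in which only downstream nodes learn of the failure. Kim, Ho, Effros, and Avestimehr \cite{KHEA} showed that edges crossing a cut backward can help to locate an adversary, an effect that also appears in Sec.~\ref{sec:example}.

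\subsection{Main Results}

We prove the theorem of \cite{KTT}, stated here as Theorem~\ref{thm:main}, with a single code for all networks in the class. Three features keep the argument short.
\begin{enumerate}
\item \emph{Fixed forwarding:} The symbols that a node sends never depend on the outcome of a comparison, and any generic generator matrix works.
\item \emph{Disclosure:} The block is divided into many rounds. A node that sees an inconsistency names one round, and all nodes downstream report their inputs in that round. A false symbol therefore need not meet the symbol that exposes it.
\item \emph{One use of planarity:} The routes come from the max-flow min-cut theorem. A cut that is too small would yield a $K_{3,3}$ minor.
\end{enumerate}

Sec.~\ref{sec:form}--\ref{sec:statement} give the model, the upper bound, and the theorem. Sec.~\ref{sec:example} illustrates disclosure on a small network, and Sec.~\ref{sec:gram} records two facts about Gram matrices. The theorem is proved in Sec.~\ref{sec:proof}.

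\section{Problem Formulation}\label{sec:form}

A network is a directed acyclic graph $(V,E)$, possibly with parallel edges, with a source $S$ and a destination $D$. The other nodes are \emph{internal}. In a code of block length $m$, each edge carries $m$ bits. The source computes its outputs from the message, and each internal node computes its outputs from its inputs. One internal node, the \emph{traitor}, may instead send arbitrary values. The destination must recover the message for every choice of message, traitor, and values. A code with $2^{mR}$ messages has rate $R$, and the capacity $C$ is the supremum of the rates of such codes.

We assume that every node has a path to $D$. Deleting the nodes that do not changes neither the capacity nor the hypotheses of Theorem~\ref{thm:main}.\footnote{This convention is implicit in \cite{KTT}, and it is needed. Take two edges from $S$ to each of nodes $1,2$, one edge from each of $1,2$ to node $3$, and one from each of $1,2,3$ to $D$. The bound \eqref{eq:B} is $0$. Adding a node with no outputs, fed by $S$ and $3$, raises it to $1$ without changing the capacity.}

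\section{Cut-Set Upper Bound}\label{sec:cutset}

Let $A$ range over the sets of nodes that contain $S$, omit $D$, and are entered by no edge. Let $U$ range over the sets of at most two internal nodes. The \emph{cut-set bound} is
\begin{equation}\label{eq:B}
B=\min_{A,U}\big|\{(u,v)\in E: u\in A\setminus U,\ v\notin A\}\big|.
\end{equation}

\begin{theorem}[\cite{KTT}]\label{thm:cutset}
$C\le B$.
\end{theorem}
\begin{IEEEproof}
Fix a minimizing pair $A,U$. If the rate exceeds $B$, two messages give the same honest values on the edges counted in \eqref{eq:B}. Suppose $U=\{i,j\}$; smaller $U$ is handled by omitting the corresponding attack. Under the first message, let $i$ send the values of the second message on its edges leaving $A$. Under the second message, let $j$ send the values of the first on its edges leaving $A$. No edge enters $A$, so these changes affect no other edge leaving a node of $A$. The same values then cross the cut in both cases, and $D$ cannot distinguish the messages.
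\end{IEEEproof}

\section{Capacity of a Class of Planar Networks}\label{sec:statement}

\begin{theorem}\label{thm:main}
Consider a network with one traitor, in which
\begin{enumerate}
\item the underlying undirected graph is planar,
\item every internal node has at most two outputs, and
\item every internal node has at least as many inputs as outputs.
\end{enumerate}
Then $C=B$.
\end{theorem}

We use two standard facts from graph theory \cite{FF,Diestel}. The first is the max-flow min-cut theorem with unit capacities on all edges and on some designated internal nodes. It says that either there are $M$ paths from $S$ to $D$ that share no edge and no designated node, or some set of fewer than $M$ edges and designated nodes meets every path from $S$ to $D$. The second is that a planar graph has no $K_{3,3}$ minor: there are no six disjoint connected sets of nodes such that each of the first three is adjacent to each of the last three. This is the only consequence of planarity that we need.

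\section{An Example: The Centipede Network}\label{sec:example}

This section is motivation and is not used in the proof. The network in Fig.~\ref{fig:ex} has $B=2$. Indeed, every cut has at least four edges, and at least six if both outputs of some internal node cross it. Yet deleting nodes 1 and 2 leaves a min-cut of only 1, so rate 2 cannot be reached by avoiding the suspects.

\begin{figure}
\centering
\begin{tikzpicture}[>=stealth,every node/.style={circle,draw,inner sep=2pt,minimum size=6mm}]
\node (S) at (3,2.9) {$S$};
\node (D) at (4,-1.7) {$D$};
\node (1) at (0,0) {1};
\node (2) at (3,1.2) {2};
\node (3) at (2,0) {3};
\node (4) at (4,0) {4};
\node (5) at (6,0) {5};
\node (6) at (8,0) {6};
\draw[->] (S) to[bend right=15] (1);
\draw[->] (S) to[bend right=18] (2);
\draw[->] (S) to[bend left=18] (2);
\draw[->] (S) -- (6);
\draw[->] (2) -- (3); \draw[->] (2) -- (4);
\draw[->] (1) -- (D); \draw[->] (3) -- (D);
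\draw[->] (4) -- (D); \draw[->] (6) -- (D);
\draw[->,dashed] (S) -- (1); \draw[->,dashed] (1) -- (3);
\draw[->,dashed] (3) -- (4); \draw[->,dashed] (4) -- (5);
\draw[->,dashed] (S) -- (5); \draw[->,dashed] (5) -- (6);
\end{tikzpicture}
\caption{The Centipede network. Solid edges carry data. Dashed edges form two probes, $S,1,3,4,5$ and $S,5,6$.}
\label{fig:ex}
\end{figure}

In each round, the solid edges deliver a codeword of a $(4,2)$ code. The dashed edges carry two further linear functions of the message. Suppose that what $D$ receives can be explained both by traitor 1 and by traitor 2, with different messages. The two messages agree on edge $(6,D)$, so they differ in only one degree of freedom. If node 2 is the traitor, node 3 receives one true and one false symbol, and we will see that their inner products cannot all be correct. This alone does not identify the traitor, since node 1 could cause the same failure. However, node 3 can name a round in which the failure occurred, and node 5 can disclose what it received from $S$ in that round. Neither suspect can alter that symbol, and it settles the remaining degree of freedom. The cost is one round out of many.

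The labeling $\phi,\psi$ required by \cite[Lemma~2]{KTT} does not exist for this network. As noted in the proof of that lemma, its property (C) forces $\psi=1$ on $(1,3)$, $(3,4)$, and $(4,5)$. Property (B) gives these edges and both outputs of node 2 the same label $\phi$. Property (A) then forces $\psi=0$ on both outputs of node 2, so (C) fails at that node.

\section{Codewords with a Common Gram Matrix}\label{sec:gram}

Symbols are row vectors of length $n$. A list of symbols is a matrix $c$, and its Gram matrix is $cc^T$. Linear functionals on $\R^M$ are written as row vectors and act on each column of $c$.

\begin{prop}\label{prop:gram}
Let $c,c'\in\R^{M\times n}$ satisfy $cc^T=c'c'^T$. Put $\delta=c-c'$ and $N=c\delta^T$.
\begin{enumerate}
\item[(a)] We have $c'\delta^T=-N^T$ and $N+N^T=\delta\delta^T$. The columns of $N$ and $N^T$ lie in the column space of $\delta$.
\item[(b)] Suppose $\delta=d\xi$ for a column $d\ne0$ and a row $\xi\neq0$. Let $\Gamma$ be a matrix with $\Gamma d=\alpha+\beta$, where $\alpha\neq0$ and $\beta\ne0$. Then
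\[ X=\Gamma c-\beta\xi=\Gamma c'+\alpha\xi \]
has a different Gram matrix from $\Gamma c$.
\end{enumerate}
\end{prop}
\begin{IEEEproof}
We have $c'\delta^T=c'c^T-cc^T=-\delta c^T=-N^T$, and so $N+N^T=(c-c')\delta^T$. The last claim in (a) follows from $N=-\delta c'^T$ and $N^T=\delta c^T$.

In (b), part (a) shows that $N$ is a multiple of $dd^T$, and then that $N=\frac12\|\xi\|^2dd^T$. Hence $c\xi^T=\frac12\|\xi\|^2d$. Expanding gives
\[ XX^T-\Gamma cc^T\Gamma^T=-\tfrac12\|\xi\|^2(\alpha\beta^T+\beta\alpha^T). \]
This is nonzero, because a product of two nonzero linear forms is nonzero.
\end{IEEEproof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

By Theorem~\ref{thm:cutset}, it remains to construct codes with rates tending to $B$.

\emph{Notation:} A node $v\ne u$ is \emph{below} $u$, and $u$ is \emph{above} $v$, if there is a path from $u$ to $v$. Two nodes are \emph{comparable} if one is below the other. An \emph{exit} is an edge into $D$, and $M$ is the number of exits. A \emph{fork} is an internal node with two outputs. The \emph{excess} $\eps(v)\ge0$ of an internal node is its number of inputs minus its number of outputs, and $\eps(Z)$ is the total excess of a set $Z$. Let $r(v)$ be the total excess of the internal nodes below $v$. For an edge $e$, let $r(e)$ be the total excess of the internal nodes reachable through $e$.

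Every internal node has an output and hence an input. So every node is reachable from $S$, and $S$ has no inputs. For any set $Z$ of internal nodes, summing degrees gives
\begin{equation}\label{eq:count}
\#\{\text{edges entering }Z\cup\{D\}\}=M+\eps(Z)+\#\{\text{edges leaving }Z\cup\{D\}\}.
\end{equation}

An edge from $S$ to $D$ adds $1$ to $B$ and carries rate $1$ safely, so we may delete all such edges. We may also assume $B\ge1$. Taking $A=V\setminus\{D\}$ in \eqref{eq:B} then shows that $M\geq3$ and $B\le M-2$.

\begin{lemma}\label{lem:excess}
(a) If $u,v$ are incomparable forks, the internal nodes below $u$ or $v$ have total excess at least $B-M+4$. (b) If $B=M-2$, then $r(u)\ge1$ for every fork $u$.
\end{lemma}
\begin{IEEEproof}
For (a), let $Z$ be this set of nodes. Apply \eqref{eq:B} and \eqref{eq:count} with $A=V\setminus(Z\cup\{D\})$ and $U=\{u,v\}$.

For (b), suppose $u$ is a last fork, in topological order, with $r(u)=0$. Let $Z$ be the set of internal nodes below $u$. Each has one input and one output, so only two exits leave $Z\cup\{u\}$. A third exit leaves some other internal node $v$. The same choice of $A$ and $U$ gives $B\le M-3$, a contradiction.
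\end{IEEEproof}

We build the code in four steps. Lemmas~\ref{lem:paths} and~\ref{lem:decode} are stated along the way and proved in Sec.~\ref{sec:paths} and~\ref{sec:decode}.

\emph{1) Choice of Paths:} Call a fork $u$ \emph{weak} if $r(u)=1$, or if $r(e)=0$ for one of its outputs $e$.

\begin{lemma}\label{lem:paths}
There are $M$ edge-disjoint paths from $S$ to $D$. If $B=M-2$, they can be chosen so that no weak fork lies on two of them.
\end{lemma}

Fix such paths. Their edges, which include all exits, are \emph{data edges}. The other edges are \emph{spare}. A \emph{data path} is any path made of data edges. A \emph{mixer} is an internal node with two data outputs; it has no spare outputs. A \emph{checkpoint} is an internal node with a spare input.

At an internal node $v$, spare inputs outnumber spare outputs by $\eps(v)$. Pair each spare output with a different spare input. This splits the spare edges into paths starting at $S$, called \emph{probes}, of which exactly $\eps(v)$ end at $v$. Therefore:
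\begin{enumerate}
\item[(P1)] If a set $Z$ of internal nodes contains every internal node below any of its members, then exactly $\eps(Z)$ probes enter $Z$.
\end{enumerate}

Trace an exit $e$ backward along data edges until reaching a mixer or $S$. The path obtained is the \emph{final segment} of $e$. If it has a checkpoint among its intermediate nodes, let $v_e$ be the most upstream one, and choose a probe $p_e$ arriving there. We say that $p_e$ \emph{inspects} $e$ at $v_e$. An intermediate node that is not a checkpoint has one input and one output. So Lemmas~\ref{lem:excess}(b) and~\ref{lem:paths} give:
\begin{enumerate}
\item[(P2)] If $B=M-2$, then every mixer $u$ has $r(u)\ge2$, and every exit whose final segment starts at a mixer is inspected.
\end{enumerate}

\emph{2) Encoding and Forwarding:} The block consists of $n$ rounds. In each round every edge carries a symbol in $\Z^n$. A mixer with data inputs $a,b$ sends $a+b$ and $a+2b$. Any other internal node copies its data input, if it has one, to its data output. Let $Y$ be the $M\times n$ matrix of symbols on the exits. The local maps have positive entries and are invertible over $\Z$. Hence:
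\begin{enumerate}
\item[(P3)] For each data edge $f$ there is an integer functional $g_f$ such that $f$ carries $g_fY$ whenever all nodes reachable through $f$ are honest.
\item[(P4)] Increasing all data outputs of a node increases the symbol on every edge of every data path starting there, and changes no other data symbol.
\end{enumerate}

The parameters of the code are a matrix $G\in\Z^{M\times B}$ and an integer functional $h_p$ on $\R^M$ for each probe $p$. They do not depend on $n$. By the pigeonhole principle there is a set $\Omega$ of at least $n^{Bn-3B^2}$ matrices $w\in\{1,\dots,n\}^{B\times n}$ with the same Gram matrix. A message consists of one $w\in\Omega$ for each round, and the codeword for that round is $c=Gw$.

The source sends $g_fc$ on each of its data outputs $f$, so that $Y=c$ if all nodes are honest. It sends $h_pc$ into each probe $p$. Probe symbols are forwarded unchanged, with one exception: if $p_e$ continues past $v_e$, then $v_e$ adds its data symbol to the symbol of $p_e$. Probe symbols never affect data symbols. When all nodes are honest, every edge $f$, data or spare, carries $g_fc$ for a fixed functional $g_f$.

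\emph{3) Reports:} In each round, every internal node computes the Gram matrix of its input symbols. When all nodes are honest, this matrix has a \emph{nominal} value that does not depend on the message. The node \emph{flags} the first round, if any, in which the matrix is not nominal. Its \emph{report} consists of its $n$ Gram matrices, its flag, and a \emph{disclosure} of all its input symbols in every round flagged by itself or in a report it has received.

On each output, the node sends its own report and all received reports, the latter labeled by the edge on which they arrived. Thus $D$ obtains one copy of a node's report for each path from that node to $D$. The copy is correct if all nodes on the path are honest.

We fix a packet format for each edge in topological order. Each format allows symbol entries of size $O(n)$, with a range large enough that well-formed inputs produce well-formed outputs. An ill-formed packet is read as a fixed well-formed one. The number of reports on an edge is bounded independently of $n$, and each takes $O(n\log n)$ bits. So an edge needs $n^2\log_2n+O(n^2)$ bits. The message has at least $Bn^2\log_2n-O(n\log n)$ bits, and the rate tends to $B$.

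\emph{4) Decoding:} A \emph{run} is a choice of message, traitor, and values sent by the traitor. The destination outputs the message of any run consistent with what it received. Call a property of the parameters \emph{generic} if it holds outside the zero set of some nonzero real polynomial in the entries of $G$ and the $h_p$.

\begin{lemma}\label{lem:decode}
Fix internal nodes $i,j$. For generic parameters and every $n$, a run with traitor $i$ and a run with traitor $j$ that look the same to $D$ have the same message.
\end{lemma}

There are finitely many pairs $i,j$, and a nonzero polynomial cannot vanish at every integer point. So one integer choice of parameters serves all pairs, and Theorem~\ref{thm:main} follows.

\subsection{Proof of Lemma~\ref{lem:paths}}\label{sec:paths}

By \eqref{eq:count}, at least $M$ edges are needed to separate $S$ from $D$. This proves the first claim. Now let $B=M-2$, and suppose that the second claim fails. Then some set $\Sigma$ of fewer than $M$ edges and weak forks meets every path from $S$ to $D$.

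Let $A$ be the set of nodes reachable from $S$ by paths avoiding $\Sigma$. Let $F_0$ be the set of forks in $\Sigma$ with an input from $A$, and let $Z$ be the set of internal nodes outside $A\cup F_0$. Let $F\subseteq F_0$ consist of the forks with both outputs entering $Z\cup\{D\}$. Call an edge from $Z$ to $A\cup F_0$ a \emph{return edge}. For $K\subseteq Z$, let $\omega(K)$ be $\eps(K)$ plus the number of return edges starting in $K$.

Every edge entering $Z\cup\{D\}$ belongs to $\Sigma$ or starts in $F_0$. So there are at most $|\Sigma|+|F|$ such edges, and \eqref{eq:count} gives $\omega(Z)<|F|$. We obtain a contradiction by showing that $\omega(Z)\ge|F|$.

\emph{Forks with $r=1$:} For $u\in F$ with $r(u)=1$, let $T(u)$ consist of $u$ and the internal nodes below it. If two such forks are incomparable, their sets are disjoint. Otherwise the first common node would have at least two inputs, so it would have positive excess or be a fork. By Lemma~\ref{lem:excess}(b) the two forks would then share their one unit of excess, contrary to Lemma~\ref{lem:excess}(a). Hence the maximal sets $T(u)$, which we call \emph{blocks}, are disjoint.

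In a block $T$, the members of $F\cap T$ are pairwise comparable, again by Lemma~\ref{lem:excess}(a). Take a path through all of them, and extend it to a node of positive excess below the last one. After each member the path enters $Z$, and it stays in $Z$ until it takes a return edge or ends. Therefore
\begin{equation}\label{eq:block}
\omega(Z\cap T)\ge|F\cap T|.
\end{equation}

\emph{The remaining forks:} A fork $u\in F$ outside the blocks has $r(u)\ge2$. Since it is weak, one of its outputs $e$ has $r(e)=0$. By Lemma~\ref{lem:excess}(b), $e$ begins a path to $D$ whose intermediate nodes have one input and one output. Let $P(u)$ consist of $u$ and these nodes. Call the blocks and the sets $P(u)$ \emph{strands}. The strands are disjoint and connected. The other output of $u$ reaches at least two units of excess, so it ends at a node of $Z$ outside all strands.

Let $K$ be a connected component of the undirected graph induced by the nodes of $Z$ outside the strands. Suppose that $k\ge1$ of the remaining forks have their other output ending in $K$, and let $u$ be one of them. We claim that $\omega(K)\ge k$. Summing this claim and \eqref{eq:block} gives $\omega(Z)\ge|F|$.

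Let $A'$ be $A$ with the blocks removed. It is connected, because a path that enters a block can leave it only for $D$. It is disjoint from the strands, and every strand is adjacent to both $A'$ and $D$. Since there is no $K_{3,3}$ minor, \emph{at most two strands are adjacent to $K$}. In particular $k\le2$.

If $\omega(K)=0$, all excess below $u$ lies in blocks adjacent to $K$. There is at most one such block, and $K$ can enter it only below its top node, which is not in $Z$. This gives $r(u)\le1$, which is false. So $\omega(K)\ge1$.

It remains to exclude $k=2$ and $\omega(K)=1$. Let $u,u'$ be the two forks. No block is adjacent to $K$, and $r(u),r(u')\ge2$. So $K$ has no excess and a single return edge $(a,b)$, and both forks have paths to $a$ through $K$. Define three connected sets:
\begin{itemize}
\item $K'\subseteq K$ consists of the nodes of these two paths after $u$ and $u'$;
\item $A''$ is a union of paths in $A$ from $S$ to in-neighbors of $u$, $u'$, and $b$;
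\item $Q$ consists of $b$ and the other internal nodes of a path from $b$ to $D$.
\end{itemize}
All nodes of $K'\cup A''\cup\{u,u'\}$ are above $b$, so none is in $Q$. The other nodes of $P(u)$ and $P(u')$ can be reached only through $u$ and $u'$. Thus $A'',K',\{D\}$ and $P(u),P(u'),Q$ are disjoint and form a $K_{3,3}$ minor. This proves the claim and the lemma.

\subsection{Proof of Lemma~\ref{lem:decode}}\label{sec:decode}

Let the first run have traitor $i$, codewords $c$, and edge symbols $X_f$. Let the second have traitor $j$, codewords $c'$, and edge symbols $X'_f$. We suppress the round from the notation. The two runs have the same $Y$. Put $\delta=c-c'$. A generic $G$ is injective, so we must show that $\delta=0$ in every round.

Call an internal node \emph{trusted} if it has a path to $D$ containing neither $i$ nor $j$. A trusted node is honest and makes the same report in both runs.

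Let $I\subseteq\R^M$ be the space of changes at the exits that can be caused by scalar changes on the data outputs of $i$. Define $J$ likewise for $j$, and put $W=I+J$. By (P3), a node's changes are determined by their effect at the exits, so $\dim I$ and $\dim J$ are the numbers of data outputs of $i$ and $j$. The columns of $Y-c$ lie in $I$, and those of $Y-c'$ lie in $J$. Hence the columns of $\delta$ lie in
\[ L=W\cap\operatorname{im}G. \]
For generic $G$ we have $L\cap I=L\cap J=0$ and $\dim L=\max\{0,B+\dim W-M\}$. Every subspace of $W$ of this dimension arises as $L$, and the restrictions of the $h_p$ to $L$ are arbitrary. We may therefore treat $L$ as a generic subspace of $W$, and these restrictions as generic functionals on it.

If $L=0$ we are done. Otherwise $\dim W\ge3$, so $i\neq j$ and we may assume that $i$ is a mixer. One of the following holds.
\begin{itemize}
\item \emph{Case I:} $W=I\oplus J$ and $\dim L=1$. Here either $B=M-3$ and $j$ is a mixer, or $B=M-2$ and $j$ has one data output.
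\item \emph{Case II:} $B=M-2$ and $j$ is a mixer.
\end{itemize}
Both cases use the following consequence of disclosure.

\emph{Witnesses:} Suppose that $W=I\oplus J$ and that $\delta=d\xi$ in every round. Here $d=d_I+d_J$ is a fixed generic vector of $W$, and the row $\xi$ depends on the round. Suppose also that $\xi\ne0$ in some round, and let $t$ be the first such round. We have
\[ Y=c-d_I\xi=c'+d_J\xi. \]
The mixer $i$ has only data outputs, and its changes are determined by $d_I\xi$. So for every edge $f$,
\[ X_f=g_fc-\beta_f\xi=g_fc'+\alpha_f\xi,\qquad \alpha_f+\beta_f=g_fd, \]
where $\beta_f$ is a linear function of $d_I$ that does not involve $G$ or the $h_p$. By (P4) and genericity, $\beta_f\neq0$ on every edge of a data path starting at $i$.

Call an internal node \emph{alarmed} if it has an input with $\beta_f\ne0$ and an input, possibly the same one, with $\alpha_f\ne0$. Such a node is below $i$. In the first run its inputs are correct before round $t$, and by Proposition~\ref{prop:gram}(b) it flags round $t$. It and all internal nodes below it are honest in that run, so they all disclose round $t$.

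A \emph{witness} is a trusted node, equal to or below an alarmed node, that has an input with $X_f\ne X'_f$ in round $t$. A witness would make different reports in the two runs. So to prove that $\delta=0$ in this setting, it is enough to find a witness.

\emph{Case I:} Let $d$ span $L$, and suppose that $\xi\neq0$ in some round.

First suppose that there is a data path from $i$ to $j$. Let $f$ be its first edge such that every data path from $f$ to $D$ passes through $j$. A unit change on $f$ produces a change $z\in J$ at the exits, and $g_fz=1$ by (P3). Since $I\cap J=0$, the edge $f$ does not leave $i$. So it leaves a later node $v$, which is trusted by the choice of $f$. By (P3), $\alpha_f=g_fd_J$. This is nonzero, because $g_f$ does not vanish on $J$. Hence some input of $v$ has $\alpha\ne0$, and $v$ is alarmed. As $v$ is above $j$, its inputs are correct in the second run, so that input differs between the runs. Thus $v$ is a witness.

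We may therefore assume that there is no data path from $i$ to $j$. If $j$ is a mixer, we may likewise assume that there is none from $j$ to $i$. We can now arrange that
\begin{equation}\label{eq:ri}
r(i)>\text{the number of spare outputs of }j.
\end{equation}
If $B=M-2$, this follows from (P2). If $B=M-3$, both nodes are mixers, and it suffices to show that one of them has $r\ge1$ and to call that one $i$. If both had $r=0$, they would be comparable by Lemma~\ref{lem:excess}(a). By (P1) the path between them would be a data path, which we have excluded.

Let $f$ be an edge of a probe $p$. Then $\alpha_f$ equals $h_pd$ plus a term not involving $h_p$, so $\alpha_f\neq0$ generically. Hence every checkpoint that is reached from $i$ by a data path is alarmed. Let $Z$ be the set of internal nodes below $i$. Any path from $i$ is a data path up to the first checkpoint after $i$. So every checkpoint in $Z$ is equal to or below an alarmed node.

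If $p$ has not passed through $j$ before $f$, then its symbol is $h_pc$ or $h_pc'$ plus a sum of data symbols. So $X_f-X'_f$ is $\xi$ times the sum of $h_pd$ and a term not involving $h_p$. Generically this is nonzero in round $t$. It is thus enough to find a trusted node in $Z$ at which a probe arrives without having passed through $j$.
\begin{itemize}
\item If $j\notin Z$, every node of $Z$ is trusted. By (P1) and \eqref{eq:ri}, some probe enters $Z$ without having passed through $j$.
\item If $j\in Z$, take a path from $i$ to $j$. It contains a spare edge, and this edge leaves a checkpoint other than $i$. So the first checkpoint $v$ after $i$ comes strictly before $j$, and no probe arriving at $v$ has passed through $j$. There is a data path from $i$ to $v$, so any data path from $v$ to $D$ avoids $j$. Hence $v$ is trusted.
\end{itemize}

\emph{Case II:} Let $\Ecal_i$ and $\Ecal_j$ be the sets of exits reached by data paths from $i$ and from $j$, and put $\Ecal=\Ecal_i\cup\Ecal_j$. By (P4), the coordinate $e$ vanishes identically on $W$ exactly when $e\notin\Ecal$. By (P2), every $e\in\Ecal$ is inspected.

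The traitors are mixers, so neither is an intermediate node of a final segment or of a probe. Hence $v_e$ is trusted, and its data input is the row $Y_e$ in both runs. Also, the symbols on any edge of a probe $p$ differ between the runs by exactly $h_p\delta$. Comparing the Gram matrices reported by $v_e$ gives
\begin{equation}\label{eq:inspect}
\Phi(h_{p_e})_e=0\quad\text{for }e\in\Ecal,\qquad\text{where }\Phi(h)=Y(h\delta)^T\in\R^M.
\end{equation}
Put $N=c\delta^T$. By Proposition~\ref{prop:gram}(a), the vectors $Nh^T$ and $N^Th^T$ lie in $L$, and
\begin{equation}\label{eq:Phi}
\Phi(h)-Nh^T\in I,\qquad \Phi(h)+N^Th^T\in J.
\end{equation}
In particular $\Phi(h)\in W$. Since $L\cap I=L\cap J=0$ and $\|h\delta\|^2=2hNh^T$, we also get
\begin{equation}\label{eq:kill}
\Phi(h)\in I\cup J\quad\Longrightarrow\quad h\delta=0.
\end{equation}
There are three possibilities.

\emph{(a) $\dim W=3$.} Here $\delta=d\xi$, where $d$ spans $L$, and generically $h_pd\ne0$ for all $p$. So the vectors $\Phi(h_p)$ are nonzero multiples of the single vector $Y\xi^T$. This vector lies in $W$, and by \eqref{eq:inspect} it vanishes on $\Ecal$. It is therefore zero, and \eqref{eq:kill} gives $\xi=0$.

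\emph{(b) $\dim W=4$, and one probe $p$ inspects all of $\Ecal$.} Here $\Phi(h_p)=0$, so $h_p\delta=0$. Thus $\delta=d\xi$, where $d$ spans $L\cap\ker h_p$. This $d$ is a generic vector of $W$, and generically $h_qd\ne0$ for every other probe $q$. Suppose that $\xi\ne0$ in some round. We find a witness.

Follow $p$ until it has inspected an exit of $\Ecal_i$ and an exit of $\Ecal_j$, possibly the same one. Say this happens when it inspects $e$ at $v=v_e$. Exchanging the runs if necessary, $e$ is the first exit of $\Ecal_i$ that $p$ inspects. The data input of $v$ has $\beta\ne0$. The data input and the input from $p$ add up to $h_pc'+\sum_{e'}Y_{e'}$, where $e'$ runs over the exits inspected by $p$ up to and including $e$. So their coefficients $\alpha$ add up to $\sum_{e'}(d_J)_{e'}$. Some $e'$ is in $\Ecal_j$, so by (P4) and genericity this sum is nonzero. Hence $v$ is alarmed.

Let $Z$ consist of $v$ and the internal nodes below it. Since $v$ is below both traitors, every node of $Z$ is trusted. Let $u$ be a last mixer among $i$ and the nodes reached from $i$ by data paths. Both outputs of $u$ begin final segments of exits in $\Ecal_i$. These are inspected by $p$ at or after $v$, and their earlier intermediate nodes have one input and one output. So all excess below $u$ lies in $Z$, and $\eps(Z)\ge2$ by (P2). By (P1), a probe $q\ne p$ enters $Z$. Its symbols differ between the runs by $(h_qd)\xi$, so the node at which it enters is a witness.

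\emph{(c) $\dim W=4$, and at least two probes inspect exits in $\Ecal$.} Choose four exits in $\Ecal$ whose coordinates form a coordinate system on $W$. By exchanging one of them if necessary, we may assume that they are not all inspected by the same probe. For each probe $p$ that inspects some of the four, let $\Pi_p$ be the projection of $W$ that keeps those coordinates and sets the rest of the four to zero. These projections sum to the identity, and none is zero or the identity. By \eqref{eq:inspect}, $\Pi_p\Phi(h_p)=0$.

Suppose that every $\Pi_p$ acts as a scalar on $I$ and as a scalar on $J$. Then its kernel is $I$ or $J$, and \eqref{eq:kill} gives $h_p\delta=0$. This holds for two different probes, whose functionals are generically independent on the plane $L$. So $\delta=0$.

Otherwise, fix $p$ such that $\Pi=\Pi_p$ is not of this form. There exist $x\in I$ and $y\in J$ such that
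\begin{equation}\label{eq:indep}
x,\quad y,\quad \Pi(y-x)\quad\text{are linearly independent.}
\end{equation}
If not, then $x\wedge y\wedge\Pi x=x\wedge y\wedge\Pi y$ identically. The two sides have different degrees in $x$, so both vanish. Then $\Pi x\in\operatorname{span}(x,y)$ for all nonzero $x\in I$ and $y\in J$, which forces $\Pi x\in\R x$. Likewise $\Pi y\in\R y$. So $\Pi$ is scalar on both $I$ and $J$, a contradiction.

Write a basis of $L$ as $x_1+y_1,\ x_2+y_2$, with $x_a\in I$ and $y_a\in J$. By Proposition~\ref{prop:gram}(a), $N=\sum_{a,b}\nu_{ab}(x_a+y_a)(x_b+y_b)^T$ for four numbers $\nu_{ab}$. Then \eqref{eq:Phi} gives $\Phi(h)=h(x_1+y_1)\,\Phi_1+h(x_2+y_2)\,\Phi_2$, where
\begin{align*}
\Phi_1&=\nu_{11}(y_1-x_1)-\nu_{12}x_2+\nu_{21}y_2,\\
\Phi_2&=\nu_{22}(y_2-x_2)+\nu_{12}y_1-\nu_{21}x_1.
\end{align*}
Thus $\sum_q\Pi_q\Phi(h_q)=0$ is a system of four linear equations in the $\nu_{ab}$. Its determinant is a polynomial in the vectors $x_a,y_a$ and the numbers $h_q(x_a+y_a)$. We check that this polynomial is nonzero. Give $h_p$ the values $(1,\tau)$ on the basis of $L$, and give every other $h_q$ the values $(1,0)$. The system becomes $\Phi_1+\tau\Pi\Phi_2=0$, and its determinant is
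\[ -\tau\det\big[\,y_1-x_1,\ x_2,\ y_2,\ \Pi(y_2-x_2)\,\big]+O(\tau^2). \]
Take $x_2,y_2$ as in \eqref{eq:indep}. Since $y_1-x_1$ can be any vector of $W$, the coefficient of $\tau$ can be made nonzero. So for generic parameters the system forces $N=0$, and then $\delta\delta^T=N+N^T=0$. This completes the proof of Lemma~\ref{lem:decode} and of Theorem~\ref{thm:main}.

\section{Conclusion}

The cut-set bound is achieved on the networks of Theorem~\ref{thm:main} by a fixed linear code over the integers together with reports of negligible rate. The proof applies unchanged when planarity is replaced by the absence of a $K_{3,3}$ minor. It uses no topological hypothesis when $B\le M-3$, a case already noted in \cite{KTT}. The limit of two outputs per node is used both in choosing the paths and in bounding $\dim L$ by two. Whether the bound is tight for all planar networks, as conjectured in \cite{KTT}, is not settled here.

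\end{document}
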